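# Kakeya estimates and the optimal density of smooth lattice coverings in fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $n\ge3$, and let $K\subseteq\mathbb R^n$ be any convex body of volume $V$. We show that for most lattices of covolume comparable to one, the number of lattice points in every translate of $K$ is within $V^{\frac{n-1}{2n}+o(1)}$ of its mean. Hence every convex body has an $\varepsilon$-smooth lattice covering of density $\varepsilon^{-\frac{2n}{n+1}+o(1)}$. The exponent is optimal for random lattices in every dimension, and among all lattices when $n\not\equiv1\pmod4$. The proof uses the Kakeya maximal inequality in $\mathbb R^{n+1}$, which follows from the recently announced proof of the local smoothing conjecture. Using only the finite-field Kakeya theorem, we obtain the error $V^{\frac12-\frac1{4n}+o(1)}$, which is still below the square root. Neither result assumes smoothness, curvature or symmetry.

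## 1. Introduction

### 1.1. Smooth lattice coverings

For a convex body $K\subseteq\mathbb R^n$ and a lattice $\Lambda$, put
$$
D(K,\Lambda)=\sup_{x\in\mathbb R^n}\left|\,|\Lambda\cap(K+x)|-\frac{\operatorname{vol}K}{\det\Lambda}\right|.
$$
The arrangement $\Lambda+K$ has **density** $\operatorname{vol}K/\det\Lambda$. It is an **$\varepsilon$-smooth covering** if $D(K,\Lambda)$ is less than $\varepsilon$ times the density. We write $\mu_n$ for the Haar–Siegel probability measure on lattices of covolume one.

Ordentlich, Regev, and Weiss [ORW] proved that density $O(n^3\varepsilon^{-6.5})$ suffices when $n>25$. Lund [Lun] obtained $O(n^2\varepsilon^{-4})$ when $n$ is large in terms of $\varepsilon$. We fix $n\ge3$ and ask for the correct power of $\varepsilon$. Our constants depend on $n$, so we do not improve the dependence on the dimension.

### 1.2. Lattice points and Kakeya estimates

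Averaged bounds suggest what to expect. For a body of volume $V$, the lattice point error has root mean square $O(V^{\frac{n-1}{2n}})$ over translations and rotations [Ken, BHI]. Kelmer [Kel] obtains this exponent for centered balls by averaging over lattices. For general sets in a fixed position, Schmidt [Sch] gives $V^{1/2+o(1)}$ for almost every lattice.

Smoothness requires control of the worst translate. For non-lattice point sets, jittered sampling gives such control with exponent $\frac{n-1}{2n}$; see [BC]. In a lattice there is no comparable independence. We replace it with two Kakeya estimates.

**Finite fields** ([DD, Theorem 6.14], for lines). If $\Omega\subseteq\mathbb F_q^n$ contains at least half of some line in each of a fraction $\lambda$ of all directions, then
$$
|\Omega|\ge4^{-n}\lambda q^n.\tag{F}
$$

**Euclidean space.** For $G:\mathbb R^d\to[0,\infty)$, let $G^*_\delta(\theta)$ be the supremum of the averages of $G$ over tubes of length $1$, radius $\delta$ and direction $\theta$. For every $\kappa>0$ and $0<\delta<1$,
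$$
\|G^*_\delta\|_{L^d(S^{d-1})}\le C_{d,\kappa}\,\delta^{-\kappa}\|G\|_{L^d(\mathbb R^d)}.\tag{K}
$$

Estimate (K) is the Kakeya maximal conjecture. It follows from the local smoothing conjecture (see [Tao]), whose proof in all dimensions was announced in a 2026 OpenAI manuscript. We rely on the accounts of that manuscript in [Kul, Wan] and have not checked it. We therefore mark the statements that use (K); a reader who prefers refereed inputs may regard them as conditional.

### 1.3. Main results and their predecessors

**Theorem 1.1** (Optimal exponent; uses (K) with $d=n+1$). *Let $n\ge3$ and $\kappa,\Delta>0$. There is $C=C(n,\kappa,\Delta)$ with the following property. Let $K\subseteq\mathbb R^n$ be a convex body of volume $V\ge1$. If $\Lambda\sim\mu_n$ and $t$ is independent and uniform in $[1,2]$, then*
$$
\Pr\Big(D(tK,\Lambda)>CV^{\frac{n-1}{2n}+\kappa}\Big)\le\Delta.
$$

**Corollary 1.2** (Smooth coverings; uses (K)). *For $n\ge3$, $\kappa>0$ and $0<\varepsilon<1$, every convex body in $\mathbb R^n$ has an $\varepsilon$-smooth lattice covering of density $O_{n,\kappa}\big(\varepsilon^{-\frac{2n}{n+1}-\kappa}\big)$.*

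The next theorem needs neither (K) nor the random dilation.

**Theorem 1.3** (Prescribed volume). *Let $n\ge3$ and $\kappa,\Delta>0$. There is $C=C(n,\kappa,\Delta)$ such that every convex body $K\subseteq\mathbb R^n$ of volume $V\ge1$ satisfies*
$$
\Pr_{\Lambda\sim\mu_n}\Big(D(K,\Lambda)>CV^{\frac12-\frac1{4n}+\kappa}\Big)\le\Delta.
$$

**Corollary 1.4** (Multiple packings and coverings). *Let $n\ge3$ and $\kappa>0$. For every convex body in $\mathbb R^n$, the optimal $k$-fold lattice packing and covering densities are $k+O_{n,\kappa}(k^{\frac12-\frac1{4n}+\kappa})$. Using (K), they are $k+O_{n,\kappa}(k^{\frac{n-1}{2n}+\kappa})$ for all $k$ outside a set of density zero.*

The ball shows that these bounds cannot be improved much. The following argument is classical; compare [Bol, PS].

**Proposition 1.5** (Lower bound). *Let $K$ be a ball of sufficiently large volume $V$, and let $\det\Lambda=1$. Then $D(tK,\Lambda)\ge c_nV^{\frac{n-1}{2n}}$ for at least half of all $t\in[1,2]$, and for every such $t$ if $n\not\equiv1\pmod 4$. In the latter case, every $\varepsilon$-smooth lattice covering by balls has density at least $c_n\varepsilon^{-\frac{2n}{n+1}}$ when $\varepsilon$ is small.*

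**Comparison with earlier uniform bounds.** For general convex bodies, the elementary boundary estimate gives the error $O(V^{1-1/n})$, and the corresponding bound for multiple packings and coverings [Gro]. Hlawka [Hla] gives $O(V^{1-\frac2{n+1}})$ for smooth bodies of positive curvature. The theorem of [ORW] gives $O(V^{11/13})$ for $n>25$. In its range of validity, the theorem of [Lun] corresponds to the exponent $3/4$. Both of our exponents are below $1/2$.

### 1.4. The single-scale estimates

For a function $f$, write
$$
\Theta_\Lambda f(x)=\sum_{y\in\Lambda}f(x+y),\qquad E_\Lambda f=\Theta_\Lambda f-\frac1{\det\Lambda}\int f.
$$
Let $\mathfrak m$ be the image of $d\mu_n\,dt/t$ under $(\Lambda,t)\mapsto t\Lambda$. This measure on the space of all lattices is invariant under linear maps of positive determinant.

Fix a compact set $\mathcal X$ of lattices. Implied constants may depend on $n$, $\kappa$ and $\mathcal X$. Assume that
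$$
B(0,R)\subseteq K\subseteq B(0,nR)\tag{1.1}
$$
with $R$ large. We write $A\lessapprox B$ if $A\lesssim_{\kappa'}R^{\kappa'}B$ for every $\kappa'>0$.

Let $S_\delta$ be the closed $\delta$-neighborhood of $\partial K$. For $1\le L\le R^n$, put
$$
M_L=R^{n-1}/L,\qquad P_L(\Lambda)=\sup_x|(\Lambda+x)\cap S_{1/L}|.
$$
By (1.1), radial projection from $\partial K$ to the sphere of radius $R$ is bi-Lipschitz with constant $O(1)$. Hence
$$
\operatorname{vol}(S_\delta\cap B(y,r))\lesssim\delta r^{n-1}\qquad(\delta\lesssim r).\tag{1.2}
$$
Also, $S_{C/L}$ is covered by $O_C(1)$ translates of $S_{1/L}$, so it contains $O_C(P_L)$ points of any translate of $\Lambda$.

Call a smooth real function $f$ **$L$-admissible** if it is supported in $S_{3/L}$ and $|\partial^\gamma f|\lesssim_\gamma L^{|\gamma|}$ for all $\gamma$.

**Proposition 1.6** (uses (K)). *Let $f$ be $L$-admissible and $\kappa>0$. For some $c=c(n,\kappa)>0$,*
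$$
\mathfrak m\big\{\Lambda\in\mathcal X:\|E_\Lambda f\|_\infty^2>R^\kappa L\,(M_L+P_L)\big\}\lesssim R^{-c}.
$$

**Proposition 1.7.** *Let $f$ be $L$-admissible and $\kappa>0$. Let $q$ be a prime with*
$$
q\ge L^{\frac n{n-1}},\qquad q\ge(RL)^{\frac n{2n-1}},\qquad q^n\ge\Big|\int f\Big|.
$$
*Then*
$$
\mu_n\big\{\Lambda\in\mathcal X:\|E_\Lambda f\|_\infty^2>R^\kappa q\,(M_L+P_L)\big\}\lesssim R^{-\kappa}.
$$

The mean square of $E_\Lambda f$ is $O(M_L)$, and $LM_L=R^{n-1}$. Thus the factor $L$ in Proposition 1.6 is exactly the loss we can afford.

To obtain it, we cut $K$ into about $L$ parallel slabs. A rank-one perturbation of the lattice moves the $j$th slab almost rigidly by $jw/L$, where $w$ ranges over a ball. If a large error is shared evenly among the slabs for many $w$, we obtain a Kakeya configuration in $\mathbb R^{n+1}$. The main difficulty is that the error may be shared unevenly. We handle this with a fourth-moment estimate and a deterministic lemma about slabs in random directions.

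### 1.5. Organization

Sections 2 and 3 prove these two tools. Section 4 proves Propositions 1.6 and 1.7. Section 5 sums over scales and deduces the results of Section 1.3.

## 2. Proof of the fourth-moment estimate

We use three standard facts about Haar–Siegel lattices in $\mathbb R^d$. The dual of such a lattice has the same distribution.

- **Means** [Sie]. The sum of $h$ over nonzero vectors has mean $\int h$. Over primitive vectors, the mean is $\zeta(d)^{-1}\int h$.
- **Pairs** [Rog]. For $d\ge3$, the sum of $h(b,b')$ over linearly independent pairs has mean $\iint h$. Consequently, for $h\in L^1\cap L^2$, the sum of $h$ over nonzero vectors has variance $O(\|h\|_2^2)$.
- **Primitive variance** ([Rog] for $d\ge3$; see [KY] for $d=2$). For bounded, compactly supported $h$, the sum over primitive vectors has variance $O(\|h\|_2^2)$.

The following lemma separates two sources of heavy tails, namely individual lattice points and individual large Fourier coefficients. What remains has a bounded fourth moment.

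**Lemma 2.1.** *Let $g$ be real, smooth and compactly supported, and let $X\ge2$. Suppose that $\|g\|_2\le\sigma$ and that $|\hat g(\xi)|\le\sigma|\xi|^{-n-1}$ for $|\xi|\ge X$. Then there are nonnegative functions $\alpha(\Lambda)$ and $\beta(\Lambda,x)$, the latter $\Lambda$-periodic in $x$, such that*
$$
|E_\Lambda g(x)|^2\le4\Theta_\Lambda(g^2)(x)+\alpha(\Lambda)+\beta(\Lambda,x)
$$
*for all $\Lambda$ and $x$, and*
$$
\int_{\mathcal X}\alpha\,d\mathfrak m\lesssim\sigma^2,\qquad
\int_{\mathcal X}\int_{\mathbb R^n/\Lambda}\beta^2\,dx\,d\mathfrak m\lesssim\sigma^4\log^2X.
$$

*Proof.* Covolumes in $\mathcal X$ lie in a compact interval. By rescaling, it suffices to treat covolume one and the measure $\mu_n$.

Let $\psi$ be the restriction of $\hat g$ to $\{0<|\xi|\le X,\ |\hat g(\xi)|\le\sigma\}$. Write $g=g_1+g_2$ with $\hat g_1=\psi$. Both summands are real and have $L^2$ norm at most $\sigma$, and $\|g_2\|_\infty\le\|\hat g_2\|_1\lesssim\sigma$. Set
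$$
\alpha=2\Big(\sum_{\xi\in\Lambda^*\setminus0}|\hat g_2(\xi)|\Big)^2,\qquad
\beta=\big(|E_\Lambda g|^2-4\Theta_\Lambda(g^2)-\alpha\big)_+.
$$
The mean and variance formulas give $\mathbb E\alpha\lesssim\sigma^2$.

Put $F(x)=\sum_{\xi\in\Lambda^*}\psi(\xi)e^{2\pi i\langle\xi,x\rangle}$. Poisson summation gives $|E_\Lambda g|^2\le2F^2+\alpha$. Since $g_1^2\le2g^2+2g_2^2$,
$$
\beta\le4\Theta_\Lambda(g_2^2)+2\,|F^2-\Theta_\Lambda(g_1^2)|.
$$
By Siegel's formula, $\Theta_\Lambda(g_2^2)$ has mean square $\|g_2\|_4^4+\|g_2\|_2^4\lesssim\sigma^4$. The Fourier coefficient of $F^2-\Theta_\Lambda(g_1^2)$ at $\omega\in\Lambda^*$ is
$$
c(\omega)=\sum_{\xi\in\Lambda^*}h_\omega(\xi)-\int h_\omega,\qquad h_\omega(\xi)=\psi(\xi)\psi(\omega-\xi).
$$
It remains to bound the integral of $\sum_\omega|c(\omega)|^2$ over $\mathcal X$. At zero, $\mathbb E|c(0)|^2\lesssim\|\psi\|_4^4\le\sigma^4$.

Write a nonzero $\omega$ as $mp$, with $p$ primitive and $m\ge1$. We may assume $|\omega|\le2X$. For $k\ge1$, let $\Sigma_k$ be the sum of $h_\omega(\xi)$ over those $\xi$ whose image in $\Lambda^*/\mathbb Zp$ is $k$ times a primitive vector. On $\mathcal X$, a contributing $\xi$ has $k\lesssim|\xi\wedge p|\lesssim X^2$. Thus, with $X'=CX^n$, on $\mathcal X$ we have $m\le X'$ and
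$$
c(mp)=\sum_{|i|\le X'}h_{mp}(ip)+\Big(\sum_{k\le X'}\Sigma_k-\int h_{mp}\Big).\tag{2.1}
$$
We estimate these truncated expressions on the whole space of lattices.

*The first term.* By Siegel's formula, its contribution is at most
$$
\sum_{m,i,i'}\int\big|\psi(ip)\,\psi((m-i)p)\,\psi(i'p)\,\psi((m-i')p)\big|\,dp.
$$
Let $J$ be the largest absolute value of the four integer multipliers. The second largest is at least $J/3$, because the first two multipliers and the last two have the same sum. Apply Cauchy–Schwarz to these two factors and bound the other two by $\sigma$. The integral is $O(\sigma^4J^{-n})$. There are $O(J^2)$ triples for each $J\le2X'$, so the total is $O(\sigma^4\log X)$.

*The second term.* Unfolding the sum over primitive $p$ gives $\zeta(n)^{-1}\int dp$, followed by an expectation over lattices having $p$ as a primitive vector. Choose volume-preserving coordinates in which $p=(0,\dots,0,1)$. Such a lattice is described by a Haar–Siegel lattice $\bar\Lambda\subset\mathbb R^{n-1}$ and a uniform homomorphism $u:\bar\Lambda\to\mathbb R/\mathbb Z$. With $H(y,t)=\sum_{i\in\mathbb Z}h_{mp}(y,t+i)$,
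$$
\Sigma_k=\sum_{y\in\bar\Lambda\text{ primitive}}H(ky,ku(y)).
$$

For $y'\ne\pm y$, the variables $u(y)$ and $u(y')$ are independent and uniform. So the variance of $\Sigma_k$ given $\bar\Lambda$ is at most $2\sum_y\int_0^1|H(ky,t)|^2dt$. Its conditional mean is a sum over primitive vectors in dimension $n-1\ge2$. Therefore
$$
\mathbb E\Sigma_k=\frac{k^{1-n}}{\zeta(n-1)}\int h_{mp},\qquad
\operatorname{Var}\Sigma_k\lesssim k^{1-n}\|H\|^2_{L^2(\mathbb R^{n-1}\times[0,1])}.
$$
By Minkowski's inequality, the second term of (2.1) has mean square
$$
\lesssim\|H\|_2^2\log^2X+X'^{-2}|\psi*\psi(mp)|^2.
$$

We now integrate over $p$ and sum over $m$. The last summand contributes $O(X'^{-2}X^n\sigma^4)=O(\sigma^4)$. Finally,
$$
\sum_m\int\|H\|_2^2\,dp\le\sum_{m\ge1,\ i\in\mathbb Z}\iint\big|\psi(\xi)\,\psi(mp-\xi)\,\psi(\xi+ip)\,\psi((m-i)p-\xi)\big|\,d\xi\,dp.
$$
In Cauchy–Schwarz we may pair the first factor with either the second or the third. This bounds each integral by $\sigma^4\max(m,|i|)^{-n}$, which is summable for $n\ge3$. ∎

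## 3. Proof of the slab lemma

Let $N\ge2$ be a power of two and let $Q_0=[-N/2,N/2)^n\cap\mathbb Z^n$. A **dyadic rectangle** is a product of intervals obtained by repeatedly bisecting the sides of $Q_0$. We write $\ell(T)$ for its longest side length.

A set $Z\subseteq Q_0$ is **thin** if, for every dyadic cube $Q$ and every dyadic $r\le\ell(Q)$, at most $C_0(\ell(Q)/r)^{n-1}$ dyadic subcubes of $Q$ of side $r$ meet $Z$. Here $C_0\ge1$ is a constant. In this section, $\lessapprox$ hides only a constant times a power of $\log N$.

Choose $\theta\in S^{n-1}$ and $u\in[0,1)$ independently and uniformly, and define the slabs
$$
H_j=\{z\in\mathbb Z^n:j\le\langle\theta,z\rangle+u<j+1\}.
$$
For a function $\nu$ on $\mathbb Z^n$, we write $\nu(W)$ for its sum over a set $W$.

**Lemma 3.1.** *Let $\nu$ be a fixed real function supported on a thin set. Suppose that, for every dyadic rectangle $T$ and every $j$,*
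$$
\nu(T\cap H_j)^2\le\alpha_{T,j}+\beta_{T,j},
$$
*where $\alpha_{T,j},\beta_{T,j}\ge0$ are random variables that may also depend on further randomness. Suppose that*
$$
\mathbb E\sum_{T,j}\alpha_{T,j}\le A,\qquad
\mathbb E\sum_j\Big(\sum_{\ell(T)\le s}\beta_{T,j}^2\Big)^{\frac1{n+1}}\le\big(A^2Ns^{n-2}\big)^{\frac1{n+1}}\tag{3.1}
$$
*for every dyadic $s\le N$. Then $\nu(Q_0)^2\lessapprox NA$.*

We may assume $\nu\ne0$. For each dyadic cube $B$, choose a dyadic rectangle $T_B\subseteq B$ maximizing $|\nu(T_B)|$, and put
$$
a(B)=|\nu(T_B)|,\qquad\nu_B=\nu\mathbf 1_{T_B}.
$$
Every axis-parallel box $W\subseteq B$ is a disjoint union of $O(\log^nN)$ dyadic rectangles. Hence $|\nu(W)|\lessapprox a(B)$.

Let $\mathcal B$ be a nonempty family of dyadic cubes of side $s$, each with $a(B)>0$, and let $m=\sum_{B\in\mathcal B}a(B)^2$. For $\tau>0$, call $(s,\tau,\mathcal B)$ **regular** if
$$
\sum_{B\in\mathcal B,\ B\subseteq Q}a(B)^2\le\tau\ell(Q)\ \text{ for all dyadic cubes }Q,
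\qquad|\mathcal B|\le C_0\Big(\frac{2m}{\tau s}\Big)^{n-1}.\tag{3.2}
$$
In particular, $m\le\tau N$. The **score** of the triple is $m\tau^{-1/3}s^{-2/3}$.

Fix a regular triple $(s,\tau,\mathcal B)$ of maximal score $\Phi$. The triple $(N,a(Q_0)^2/N,\{Q_0\})$ is regular, so $\nu(Q_0)^4\le N\Phi^3$. It therefore suffices to prove
$$
\Phi^3=\frac{m^3}{\tau s^2}\lessapprox NA^2.\tag{3.3}
$$

Maximality controls the oscillation of $\nu$ at every finer scale. To use it, we combine a Frostman-type stopping time with the Fourier proof of Marstrand's projection theorem (see [Mat]).

**Claim 3.2.** $\displaystyle\mathbb E\sum_j\Big(\sum_{B\in\mathcal B}\nu_B(H_j)^2\Big)^{2/3}\lessapprox\Phi$.

*Proof.* The left side is the $4/3$ power of a seminorm of the family $(\nu_B)$. We split this family first by frequency and then in space.

*Frequency decomposition.* Let $A_r$ be convolution with the normalized indicator of $[0,r)^n\cap\mathbb Z^n$, and let $\phi_r$ be the squared modulus of its Fourier multiplier. Then $\phi_1=1$ and $\phi_{2r}(\eta)=\phi_r(\eta)\prod_i\cos^2(\pi r\eta_i)$. Summing over dyadic $r$,
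$$
1=\big[1-(1-\phi_s)^n\big]+\sum_{r<s}\big[(1-\phi_{2r})^n-(1-\phi_r)^n\big].
$$
Factoring the differences of $n$th powers writes the identity operator as $\sum_{r\le s}D_rA_r$. Each $D_r$ is a convolution with bounded multiplier and kernel supported in $[-Cr,Cr]^n$. For $r<s$, its multiplier is also $O((r|\eta|)^{2n})$.

Given $\theta$, two points $z,z'$ lie in a common slab with probability $(1-|\langle\theta,z-z'\rangle|)_+$. Hence, for finitely supported $v$,
$$
\mathbb E\sum_jv(H_j)^2=\mathbb E_\theta\int_{\mathbb R}|\hat v(t\theta)|^2\Big(\frac{\sin\pi t}{\pi t}\Big)^2dt\lesssim\int_{[-\frac12,\frac12]^n}|\hat v(\eta)|^2|\eta|^{1-n}d\eta.
$$
For $r<s$, it follows that
$$
\mathbb E\sum_j\big((D_rv)(H_j)\big)^2\lesssim r^{n-1}\|v\|_2^2.\tag{3.4}
$$
This also holds for $r=s$ if $v$ is supported in a cube of side $O(s)$. Indeed, a slab contains $O(s^{n-1})$ points of such a cube, and Cauchy–Schwarz applies.

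*Spatial decomposition.* Fix $r\le s$. Begin with all dyadic cubes $B'$ of side $r$ having $a(B')>0$. Take a power of two $\lambda$ so large that they satisfy the first condition of (3.2) with $\tau=\lambda$.

Select the maximal dyadic cubes $Q$ in which the remaining cubes have $\sum a(B')^2>\lambda\ell(Q)/2$. Remove the remaining cubes inside them, and call this family $\mathcal B_\lambda$. Then halve $\lambda$ and repeat until no cubes remain. At each stage the remaining cubes satisfy the first condition of (3.2) with the current $\lambda$.

Put $m_\lambda=\sum_{\mathcal B_\lambda}a(B')^2$. The cubes selected at stage $\lambda$ satisfy
$$
\sum_Q\ell(Q)\le2m_\lambda/\lambda.\tag{3.5}
$$
By thinness and (3.5), each nonempty $\mathcal B_\lambda$ gives a regular triple $(r,\lambda,\mathcal B_\lambda)$. Denote its score by $\Phi_\lambda\le\Phi$.

Let $\nu_{B,\lambda}$ be the restriction of $\nu_B$ to the union of $\mathcal B_\lambda$. The bound for boxes gives
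$$
\sum_{B\in\mathcal B}\|A_r\nu_{B,\lambda}\|_2^2\lessapprox r^{-n}m_\lambda.
$$
By (3.5), the supports of all the functions $D_rA_r\nu_{B,\lambda}$ together meet $O(m_\lambda/\lambda)$ slabs. Hölder's inequality and (3.4) now give
$$
\mathbb E\sum_j\Big(\sum_B\big((D_rA_r\nu_{B,\lambda})(H_j)\big)^2\Big)^{2/3}\lessapprox\Big(\frac{m_\lambda}\lambda\Big)^{1/3}\Big(\frac{m_\lambda}r\Big)^{2/3}=\Phi_\lambda.
$$

Since $\lambda/2\le m_\lambda\le\lambda N$, we have $\frac12(\lambda/r)^{2/3}\le\Phi_\lambda\le N(\lambda/r)^{2/3}$. Together with $\Phi_\lambda\le\Phi$, this gives $\sum_\lambda\Phi_\lambda^{3/4}\lesssim\Phi^{3/4}\log N$. The triangle inequality over $\lambda$ and $r$ proves the claim. ∎

We deduce that, for the extremal family, the sum over a cube is often shared evenly among its slabs. Let $I_B$ be an interval of $2ns$ integers containing the indices of all slabs that meet $B$.

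**Claim 3.3.** *There is a set $\mathcal G$ of pairs $(B,j)$, depending on $(\theta,u)$, with $B\in\mathcal B$ and $j\in I_B$, such that $|\nu_B(H_j)|\gtrsim a(B)/s$ on $\mathcal G$, and*
$$
\max_j\sum_{B:(B,j)\in\mathcal G}\frac{a(B)^2}{s^2}\lessapprox\frac\tau s,\qquad
\mathbb E\sum_{(B,j)\in\mathcal G}\frac{a(B)^2}{s^2}\gtrapprox\frac ms.
$$

*Proof.* The intervals $I_B$ and $I_{B'}$ meet with probability $O(s/(s+\operatorname{dist}(B,B')))$. By (3.2) and Markov's inequality, each event
$$
\mathcal E_B=\Big\{\sum_{B'\in\mathcal B:\ I_{B'}\cap I_B\ne\emptyset}\frac{a(B')^2}{s^2}\le C\,\frac\tau s\log N\Big\}
$$
has probability at least $1/2$.

Sample $B$ with probability $a(B)^2/m$, sample the slabs independently, and choose $j$ uniformly in $I_B$. Put
$$
X=\mathbf 1_{\mathcal E_B}\,\frac{2ns\,|\nu_B(H_j)|}{a(B)}.
$$
Since $\sum_j|\nu_B(H_j)|\ge a(B)$, we have $\mathbb EX\ge1/2$. Hölder's inequality in $B$, followed by Claim 3.2, gives
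$$
\mathbb EX^{4/3}\lesssim\frac sm\,\mathbb E\sum_j\sum_{B:\,j\in I_B}\mathbf 1_{\mathcal E_B}\Big(\frac{a(B)}s\Big)^{2/3}|\nu_B(H_j)|^{4/3}\lessapprox\frac sm\Big(\frac\tau s\Big)^{1/3}\Phi=1.
$$
The Paley–Zygmund argument gives $\Pr(X\ge1/4)\gtrapprox1$. Take $\mathcal G$ to be the set of pairs for which $X\ge1/4$. ∎

*Completion of the proof of Lemma 3.1.* On $\mathcal G$ we have $a(B)^2/s^2\lesssim\alpha_{T_B,j}+\beta_{T_B,j}$. Suppose first that the pairs with $\alpha_{T_B,j}\ge\beta_{T_B,j}$ carry at least half of the expected sum in Claim 3.3. Then $m/s\lessapprox A$. Since $m/\tau\le N$, this proves (3.3).

Otherwise, let $w_j$ be the sum of $a(B)^2/s^2$ over the other pairs of $\mathcal G$ with second coordinate $j$. Let $b_j$ count the $B\in\mathcal B$ with $j\in I_B$, and put $h_j=\sum_{\ell(T)\le s}\beta_{T,j}^2$. Then
$$
\mathbb E\sum_jw_j\gtrapprox\frac ms,\qquad w_j\lessapprox\frac\tau s,\qquad w_j^2\lesssim b_jh_j,\qquad\sum_jb_j=2ns|\mathcal B|.
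$$
In particular, $w_j^{n+2}\lessapprox(\tau/s)^nb_jh_j$. Hölder's inequality, (3.1) and (3.2) yield
$$
\Big(\frac ms\Big)^{n+2}\lessapprox\Big(\frac\tau s\Big)^ns|\mathcal B|\Big(\mathbb E\sum_jh_j^{\frac1{n+1}}\Big)^{n+1}\lesssim\Big(\frac\tau s\Big)^n\Big(\frac m\tau\Big)^{n-1}NA^2.
$$
This rearranges to (3.3). ∎

## 4. Proofs of the single-scale estimates

Write $M=M_L$ and $P=P_L$. We use the elementary Sobolev inequality
$$
\sup_{[-1,1]^d}|G|^2\lesssim_d\sum_{\gamma\in\{0,1\}^d}\int_{[-1,1]^d}|\partial^\gamma G|^2.\tag{4.1}
$$

### 4.1. Proof of Proposition 1.6

**Discretization.** Put $\rho=R/L$. Take a smooth partition of unity $\sum_{z\in\mathbb Z^n}\chi(\cdot-z)=1$ with $\chi$ supported in $[-1,1]^n$. Set
$$
f_z(y)=f(y)\chi(y/\rho-z),\qquad Z=\{z:f_z\ne0\}.
$$
For $z\in Z$, the point $\rho z$ is within $O(\rho)$ of $\partial K$. By (1.2), $Z$ is a thin subset of $Q_0$ for some $N\asymp L$. We will apply Lemma 3.1 to $\nu(z)=E_\Lambda f_z(x)$, whose total is $E_\Lambda f(x)$.

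Fix $\theta,u,T,j$, and put
$$
g=\sum_{z\in T\cap H_j}f_z,\qquad k_{T,j}=|Z\cap T\cap H_j|,\qquad v=MN^{1-n}.
$$
The function $g$ is $L$-admissible. By (1.2), an $O(1/L)$-neighborhood of its support has volume $O(vk_{T,j})$.

Each point of $Z$ lies in $O(\log^nN)$ dyadic rectangles. Two points share a slab with probability $O(1/(1+|z-z'|))$. Since $Z$ is thin and $n\ge3$, we obtain
$$
\sum_{T,j}k_{T,j}\lessapprox N^{n-1},\qquad\mathbb E\sum_j\sum_{\ell(T)\le s}k_{T,j}^2\lessapprox N^{n-1}s^{n-2}.\tag{4.2}
$$

**Deforming the lattice.** For $w\in[-1,1]^n$, define
$$
J_wy=y-\frac{\langle\theta,y\rangle}R\,w,\qquad a_w(y)=J_wy+\frac jLw=y-\lambda_j(y)\,w,
$$
where $\lambda_j(y)=\langle\theta,y\rangle/R-j/L$. On the support of $g$ we have $\lambda_j=O(1/L)$. The inverse map is
$$
a_w^{-1}(y)=y+\frac{\lambda_j(y)}{1-\langle\theta,w\rangle/R}\,w.
$$
For $b\in[-1,1]^n$, put $g_{w,b}(y)=g(a_w^{-1}(y+b/L))$. If $\Gamma=J_w\Lambda$ and $y_0+b/L=J_wx+jw/L$, a change of variables gives
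$$
E_\Lambda g(x)=E_\Gamma g_{w,b}(y_0).\tag{4.3}
$$

All the functions $g_{w,b}$ are supported in one $O(1/L)$-neighborhood $U$ of the support of $g$. On $U$, every derivative of $a_w^{-1}(y+b/L)$ with respect to $(w,b)$ is $O(1/L)$. Hence
$$
|\partial_y^{\gamma'}\partial_{w,b}^\gamma g_{w,b}|\lesssim L^{|\gamma'|}\mathbf 1_U.
$$
Integration by parts shows that Lemma 2.1 applies to each $\partial_{w,b}^\gamma g_{w,b}$, with $\sigma^2=Cvk_{T,j}$ and $X=R^{4n}$. We use it on a fixed compact set $\mathcal X'$ containing all the lattices $J_w\Lambda$ with $\Lambda\in\mathcal X$.

Insert the resulting bounds into (4.1), in the variables $(w,b)$. We obtain functions $\alpha^*_{T,j}$ and $\beta^*_{T,j}$, independent of $w$, such that
$$
\sup_{w,b}|E_\Gamma g_{w,b}(y)|^2\le C\Theta_\Gamma\mathbf 1_U(y)+\alpha^*_{T,j}(\Gamma)+\beta^*_{T,j}(\Gamma,y),\tag{4.4}
$$
$$
\int_{\mathcal X'}\alpha^*_{T,j}\,d\mathfrak m\lesssim vk_{T,j},\qquad
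\int_{\mathcal X'}\int_{\mathbb R^n/\Gamma}(\beta^*_{T,j})^2\,dy\,d\mathfrak m\lessapprox v^2k_{T,j}^2.\tag{4.5}
$$

Now choose $w$ uniformly in $B(0,1/2)$, independently of $(\theta,u)$, and let $\Gamma=J_w\Lambda$. By (4.3) and (4.4), $\nu(T\cap H_j)^2\le\alpha_{T,j}+\beta_{T,j}$, where
$$
\alpha_{T,j}=C\Theta_\Lambda\mathbf 1_{U'}(x)+\alpha^*_{T,j}(\Gamma),\qquad
\beta_{T,j}=\inf_{|y-J_wx-jw/L|\le1/L}\beta^*_{T,j}(\Gamma,y).
$$
Here $U'$ is an $O(1/L)$-neighborhood of $U$. As $T$ and $j$ vary, the sets $U'$ lie in $S_{C/L}$ and have overlap $O(\log^nN)$. Therefore
$$
\sum_{T,j}\Theta_\Lambda\mathbf 1_{U'}(x)\lessapprox P.\tag{4.6}
$$

**Applying the Kakeya estimate.** Fix $\theta,u,s$ and $\Gamma\in\mathcal X'$, and put
$$
h_j(y)=\sum_{\ell(T)\le s}\beta^*_{T,j}(\Gamma,y)^2.
$$
This function is $\Gamma$-periodic, and we take it to be zero unless $|j|\lesssim L$. Define $G(y,t)=h_{\lfloor Lt\rfloor}(y)^{1/(n+1)}$ on a sufficiently large fixed ball in $\mathbb R^{n+1}$, and $G=0$ elsewhere.

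By periodicity, the supremum below may be restricted to bounded $x$. Integrating $G$ over the tube $\{|y-x-tw|\le1/(2L)\}$ gives
$$
\sup_x\sum_j\inf_{|y-x-jw/L|\le1/L}h_j(y)^{\frac1{n+1}}\lesssim L\,G^*_{1/(2L)}\Big(\frac{(w,1)}{|(w,1)|}\Big).
$$
By (K), the average of the left side over $w$ is
$$
\lessapprox L\|G\|_{n+1}\lesssim\Big(L^n\sum_j\int_{\mathbb R^n/\Gamma}h_j\Big)^{\frac1{n+1}}.
$$

For each $(\theta,w)$, the substitution $\Gamma=J_w\Lambda$ preserves $\mathfrak m$. Jensen's inequality, (4.5) and (4.2) therefore give
$$
\int_{\mathcal X}\mathbb E\sup_x\sum_j\Big(\sum_{\ell(T)\le s}\beta_{T,j}^2\Big)^{\frac1{n+1}}d\mathfrak m
\lessapprox\big(L^nv^2N^{n-1}s^{n-2}\big)^{\frac1{n+1}}\asymp\big(M^2Ns^{n-2}\big)^{\frac1{n+1}}.\tag{4.7}
$$

**Conclusion.** Let $Y_s(\Lambda)$ be the integrand in (4.7) divided by the last expression there. Put
$$
Y(\Lambda)=1+M^{-1}\,\mathbb E\sum_{T,j}\alpha^*_{T,j}(J_w\Lambda)+\sum_sY_s(\Lambda).
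$$
By (4.2), (4.5) and (4.7), $\int_{\mathcal X}Y\,d\mathfrak m\lessapprox1$. By (4.6), the hypotheses (3.1) hold for every $x$, with some $A\lessapprox Y^{(n+1)/2}(M+P)$. Lemma 3.1 gives
$$
\|E_\Lambda f\|_\infty^2\lessapprox Y^{(n+1)/2}L(M+P),
$$
and Markov's inequality for $Y$ finishes the proof. ∎

The maps $J_w$ do not preserve covolume. This is why Theorem 1.1 includes a random dilation.

### 4.2. Proof of Proposition 1.7

Here we replace slabs by cosets of a random sublattice. The argument adapts the local concentration step of [DD], also used in [Lun], and the lattice neighbors of [ORW]. Since $q\Lambda$ need not pack $K$, we first bound the sampling variance. Put
$$
W(x)=\sum_{c\in\Lambda/q\Lambda}\big(\Theta_{q\Lambda}f(x+c)\big)^2.
$$

**Claim 4.1.** *We have $\|W\|_\infty\le CP+W_0(\Lambda)$, where $W_0\ge0$ and $\int_{\mathcal X}W_0\,d\mu_n\lesssim M$.*

*Proof.* With $G_b(y)=f(y)f(y+qb)$, we have $W=\sum_{b\in\Lambda}\Theta_\Lambda G_b$. The term $b=0$ is $O(P)$, so we may take
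$$
W_0=\int_{\mathbb R^n/\Lambda}W+\sum_{b\ne0}\|E_\Lambda G_b\|_\infty.
$$
The first summand has mean $\|f\|_2^2+q^{-n}(\int f)^2\lesssim M$.

For $\gamma\in\{0,1\}^n$, put $G_b'=L^{-|\gamma|}\partial^\gamma G_b$. Then
$$
\int_{\mathbb R^n/\Lambda}|E_\Lambda G_b'|^2=\sum_{b'\in\Lambda}\int G_b'(y)G_b'(y+b')\,dy-\Big(\int G_b'\Big)^2.
$$
Sum over $b\ne0$ and take expectations. By the formulas of Rogers and Siegel, the linearly independent pairs $(b,b')$ cancel the last term.

The remaining pairs have the form $b=mp$, $b'=ip$, with $p$ primitive, $m\ge1$ and $i\in\mathbb Z$. A contributing $y$ satisfies $y,\ y+qmp,\ y+ip\in S_{3/L}$. Hence
$$
\mathbb E\sum_{b\ne0}\int_{\mathbb R^n/\Lambda}|E_\Lambda G_b'|^2\lesssim M^2\sum_{m,i}\max(qm,|i|)^{-n}\lesssim M^2q^{1-n}.
$$

On $\mathcal X$, only $O((R/q)^n)$ nonzero vectors $b$ contribute. Apply (4.1) on cubes of side $2/L$, followed by Cauchy–Schwarz. This gives
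$$
\int_{\mathcal X}\sum_{b\ne0}\|E_\Lambda G_b\|_\infty\,d\mu_n\lesssim(R/q)^{n/2}L^{n/2}Mq^{(1-n)/2}\le M.\qquad\blacksquare
$$

*Completion of the proof.* After discarding a set of measure $O(R^{-\kappa})$, we have $32\|W\|_\infty\le R^\kappa(M+P)$. Call a remaining lattice **bad** if it belongs to the set in Proposition 1.7. For a bad lattice, choose $x$ such that
$$
|E_\Lambda f(x)|^2\ge32qW(x),\qquad|E_\Lambda f(x)|\ge\tau:=(R^\kappa qM)^{1/2}.
$$

Choose a homomorphism $\chi:\Lambda/q\Lambda\to\mathbb F_q$ and an element $t\in\mathbb F_q$ independently and uniformly. The events $\chi(c)=t$ are pairwise independent. Thus $\sum_{\chi(c)=t}\Theta_{q\Lambda}f(x+c)$ has mean $\Theta_\Lambda f(x)/q$ and variance at most $W(x)/q$.

By Chebyshev's inequality, this sum differs from its mean by more than $|E_\Lambda f(x)|/(2q)$ with probability at most $1/8$. Given $\chi\ne0$, the probability is at most $1/7$. So for at least half of the sublattices $\Gamma\subset\Lambda$ of index $q$,
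$$
|E_\Gamma f(x+c)|\ge\frac\tau{2q}\quad\text{for at least half of the }c\in\Lambda/\Gamma.\tag{4.8}
$$

We next move $x$ to a finite grid. Put $\delta=q^{1/n-1}\le1/L$. The balls of radius $\delta$ centered on $q^{-1}\Gamma$ have density $\operatorname{vol}B(0,1)$, and their multiplicity is at most $|\Gamma\cap B(0,2q^{1/n})|$. For $\Lambda\in\mathcal X$, the last quantity has mean $O(1)$ over $\Gamma$. Hence, for at least three quarters of the $\Gamma$, a uniformly translated grid $x_0+q^{-1}\Gamma$ meets $B(x,1/L)$ with probability $\gtrsim1$.

Let $\Omega_\Gamma$ be the closed $1/L$-neighborhood of $\{|E_\Gamma f|\ge\tau/(2q)\}$. Identify $(x_0+q^{-1}\Gamma)/\Gamma$ with $\mathbb F_q^n$. By (4.8), for each bad $\Lambda$ and with probability $\gtrsim1$ over $(\Gamma,x_0)$, this space has a line of direction $\Lambda/\Gamma$ with at least half its points in $\Omega_\Gamma$.

The pairs $(\Lambda,\Gamma)$ form a single $\mathrm{SL}_n(\mathbb R)$-orbit, which has a unique invariant probability measure. We may therefore sample $\Gamma$ first, as a Haar lattice of covolume $q$, and then choose the direction $\Lambda/\Gamma$ uniformly. Applying (F) and averaging over $(\Gamma,x_0)$ gives
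$$
\mu_n(\text{bad lattices})\lesssim\mathbb E\big[\text{density of }\Omega_\Gamma\big].
$$

By Siegel's formula, $E_\Gamma g$ has mean square $\|g\|_2^2/q$ over $\Gamma$ and the torus. Inequality (4.1) at scale $1/L$ and Markov's inequality bound the expected density by $O\big((M/q)(q/\tau)^2\big)=O(R^{-\kappa})$. ∎

## 5. Proofs of the covering theorems

*Proof of Theorems 1.1 and 1.3.* By John's theorem and the invariance of $\mu_n$, we may assume (1.1), with $V\asymp R^n$. We have $D(tK,\Lambda)=D(K,t^{-1}\Lambda)$, and the law of $t^{-1}\Lambda$ has bounded density with respect to $\mathfrak m$. In either theorem, choose a compact set $\mathcal X$ of probability at least $1-\Delta/2$. For bounded $R$, the discrepancy is bounded on $\mathcal X$, so we may assume that $R$ is large.

Let $\varphi\ge0$ be smooth, supported in the unit ball, and of integral one. Put $\varphi_L=L^n\varphi(L\,\cdot)$. The functions
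$$
f_L=\mathbf 1_K*(\varphi_{2L}-\varphi_L),\qquad g_L=\mathbf 1_{S_{2/L}}*\varphi_L
$$
are $L$-admissible. Moreover, $\int f_L=0$ and $g_L\ge\mathbf 1_{S_{1/L}}$. We choose powers of two $L_0\le L_1$, and numbers $q_L$, as follows.

| | $L_0$ | $L_1$ | $q_L$ |
|---|---|---|---|
| Theorem 1.1 | $1$ | $\asymp R^{\frac{n-1}2}$ | $L$ |
| Theorem 1.3 | $\asymp R^{\frac1{2n-2}}$ | $\asymp R^{\frac{2n-3}4}$ | least prime $\ge\max\{L^{\frac n{n-1}},(RL)^{\frac n{2n-1}}\}$ |

Since $n\ge3$, in both cases $\max(q_L,R)\lesssim M_L$ for $L\le L_1$.

For each dyadic $L\in[L_0,L_1]$, apply Proposition 1.6 or Proposition 1.7 to $f_L$ and $g_L$. When applying Proposition 1.7 to $g_L$, use the least prime that is at least $\max(q_L,R)$. The $O(\log R)$ exceptional sets have total probability $o(1)$. Outside them,
$$
P_L\le CM_L+\|E_\Lambda g_L\|_\infty\lesssim M_L+\big(R^\kappa M_L(M_L+P_L)\big)^{1/2}.
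$$
Hence
$$
P_L\lesssim R^\kappa M_L,\qquad\|E_\Lambda f_L\|_\infty\lesssim R^\kappa(q_LM_L)^{1/2}.\tag{5.1}
$$

We treat the lower frequencies directly. By Cauchy–Schwarz and Plancherel, an $L$-admissible function has $\|\hat f\|_1\lesssim L^{n/2}M_L^{1/2}=(RL)^{(n-1)/2}$. Apply this to $f_L$ for $L<L_0$, and to the first partial derivatives of $\mathbf 1_K*\varphi$, which are $1$-admissible. For fixed $c>0$, we obtain
$$
\int_{|\xi|\ge c}\big|\widehat{\mathbf 1_K*\varphi_{L_0}}(\xi)\big|\,d\xi\lesssim_c(RL_0)^{\frac{n-1}2}.
$$
On $\mathcal X$, nonzero dual vectors have length bounded below. Poisson summation, Siegel's formula and Markov's inequality therefore give
$$
\|E_\Lambda(\mathbf 1_K*\varphi_{L_0})\|_\infty\le R^\kappa(RL_0)^{\frac{n-1}2}\tag{5.2}
$$
outside a further set of probability $o(1)$.

Finally, $|\mathbf 1_K-\mathbf 1_K*\varphi_{L_1}|\le\mathbf 1_{S_{1/L_1}}$. Combining this with (5.1) and (5.2) yields
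$$
D(K,\Lambda)\lesssim R^\kappa\Big((RL_0)^{\frac{n-1}2}+\sum_{L_0\le L<L_1}(q_LM_L)^{1/2}+M_{L_1}\Big).\tag{5.3}
$$

With the first row of the table, each term in parentheses is $O(R^{(n-1)/2})$. With the second row,
$$
q_LM_L\asymp R^{n-1}\max\Big\{L^{\frac1{n-1}},\ R^{\frac n{2n-1}}L^{-\frac{n-1}{2n-1}}\Big\}\lesssim R^{n-\frac12}\qquad(L_0\le L\le L_1),
$$
and each term is $O(R^{n/2-1/4})$. There are $O(\log R)$ terms, and $V\asymp R^n$. Both theorems follow. ∎

*Proof of Corollaries 1.2 and 1.4.* Apply Theorem 1.1, with $\Delta=1/2$ and a sufficiently small exponent loss, to a dilate of $K$ of volume $C\varepsilon^{-2n/(n+1)-\kappa}$. For large $C$, the relative error is less than $\varepsilon$. Rescaling proves Corollary 1.2.

Suppose that $\det\Lambda=1$, $\operatorname{vol}K=V$ and $D(K,\Lambda)\le E$. Then $\Lambda+K$ is a $k$-fold covering if $k\le V-E$, and a $k$-fold packing if $k\ge V+E$. For large $k$, Theorem 1.3 at the volumes $k\pm Ck^{\frac12-\frac1{4n}+\kappa}$ gives the first assertion of Corollary 1.4; here we may assume that $\kappa$ is small.

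For the second assertion, put $E=V^{\frac{n-1}{2n}+\kappa}$. Apply Theorem 1.1 with $\kappa/2$ and arbitrarily small $\Delta$. For all volumes in $[V,2^nV]$ outside a set of measure $o(V)$, the corresponding dilate of $K$ has discrepancy at most $E$ with respect to some unimodular lattice. Hence, for all but $o(V)$ integers $k$ in this range, both $[k-2E,k-E]$ and $[k+E,k+2E]$ contain such a volume. ∎

*Proof of Proposition 1.5.* Let $K=B(0,R)$. By Minkowski's theorem, some multiple $\xi$ of a shortest dual vector satisfies $1\le|\xi|\lesssim_n1$. The discrepancy dominates every nonconstant Fourier coefficient of the counting function. The Bessel asymptotic therefore gives, for $m=1,2$,
$$
D(tK,\Lambda)\gtrsim_nR^{\frac{n-1}2}\Big(\big|\sin\big(m\vartheta-\tfrac{(n-1)\pi}4\big)\big|-O_n(1/R)\Big),\qquad\vartheta=2\pi tR|\xi|.
$$
For $m=1$ and large $R$, the sine has modulus at least $1/2$ for at least half of all $t\in[1,2]$.

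Suppose that $n\not\equiv1\pmod4$. The phase for $m=2$ minus twice the phase for $m=1$ equals $(n-1)\pi/4$, which is at distance at least $\pi/4$ from $\pi\mathbb Z$. So, for every $t$, one of the two sines has modulus at least $\sin(\pi/12)$.

The counting function of a lattice arrangement of balls is integer-valued and nonconstant, so $D\ge1/2$. An $\varepsilon$-smooth covering thus has density $V>1/(2\varepsilon)$, which is large when $\varepsilon$ is small. The inequality $\varepsilon V>c_nV^{\frac{n-1}{2n}}$ now gives the last assertion. ∎
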